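\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,geometry,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{introthm}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[proposition]{Example}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\cP}{\mathcal P}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}

\begin{document}

\title{Generators and Relations for Cox Rings\\ of Calabi--Yau hypersurfaces}
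\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find explicit generators for the Cox ring of a general anticanonical hypersurface (very general, for surfaces) in an arbitrary smooth toric Fano variety of dimension at least three. Up to birational automorphisms there are finitely many of them, and they are given by closed formulas attached to the primitive pairs of the Fano polytope. The two configurations found by Artebani, Laface and Ugaglia turn out to be the only obstructions to finite generation in any dimension. Whenever they are absent, we give a presentation of the Cox ring. We also obtain a lattice point formula for the dimensions of its graded pieces.
\end{abstract}

\begingroup
\renewcommand{\thefootnote}{}
\footnotetext{\textit{2020 Mathematics Subject Classification.} Primary 14C20, 14M25; Secondary 14J32, 14E07.

\textit{Key words and phrases.} Cox rings, Calabi--Yau hypersurfaces, primitive pairs, unprojection.}
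\endgroup

\section*{Introduction}

Finite generation of the Cox ring characterizes Mori dream spaces \cite{hk}, and it holds for all varieties of Fano type \cite{bchm}. For a Calabi--Yau variety it may fail. Even when it holds, the birational arguments that prove it seldom exhibit generators or relations. Hypersurfaces in toric varieties are a natural class in which to look for a complete answer.

Let $\Delta$ be a smooth Fano polytope of dimension $n\ge3$, with vertex set $\cV$, and let $S=\C[x_v: v\in\cV]$ be the Cox ring of the toric variety $\PP_\Delta$. Throughout the paper
\[
X=\{f=0\}\in|-K_{\PP_\Delta}|
\]
is general, and very general if $n=3$. Its Cox ring $\cR(X)$ contains $R=S/\langle f\rangle$. It was computed by Ottem for $\PP^1\times\PP^{n-1}$ \cite{ott}, and by Herrera, Laface and Ugaglia in Picard rank two \cite{hlu}. Artebani, Laface and Ugaglia gave presentations for four configurations of at most three primitive pairs \cite[Thm.~1]{alu}. They also found two configurations which prevent finite generation, and checked case by case that there are no others for $n\le4$ \cite[Thms.~2 and 3]{alu}. Oda, Y\'a\~nez and Z\'u\~niga described the infinitely generated Cox rings of the hypersurfaces of Wehler type in $(\PP^1)^m\times\PP^{n-m}$ \cite{oyz}.

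Here we make no assumption on $\Delta$. We regard the elements of $\cR(X)$ as rational functions on $\Spec R$ with poles on the irrelevant locus, and we determine which polar parts occur. Three sections for each primitive pair of degree one play the main role.

Let $P=\{a,b\}$ be such a pair, so that $c=a+b$ is a vertex. Put $A_P=\C[x_v:v\notin P]$, and \emph{set $x_v=1$ whenever $v$ is not a vertex}. Let $\mu=\mu_P$ be the product of the $x_v$ with $v+c\in\cV\setminus P$. Define monomials $\varepsilon$, $g$ and $\omega=\omega_P$ by
\[
\varepsilon=x_{-a}x_{-b}x_{-c},\qquad g=\mu\,\varepsilon\,x_{-c},\qquad \prod_{v\in\cV}x_v=x_ax_b\,\mu\,\varepsilon\,\omega .
\]
We will see that there is a unique expression
\[
f=g(\alpha x_a+\beta x_b)+q_0x_a^2+q_1x_ax_b+q_2x_b^2
\]
with $\alpha,\beta\in A_P$, $q_0\in A_P[x_a]$, $q_2\in A_P[x_b]$ and $q_1\in S$. Using the derivation $\theta=\frac{\partial f}{\partial x_b}\frac{\partial}{\partial x_a}-\frac{\partial f}{\partial x_a}\frac{\partial}{\partial x_b}$ of $R$, we set
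\[
s_P=\frac{g\beta+q_2x_b}{x_a},\qquad
t_P=\frac{g\alpha\beta+\beta q_0x_a+\alpha q_2x_b}{x_ax_bx_{-a}x_{-b}},\qquad
u_P=\frac{\theta(t_P)}{\varepsilon}.
\]

Call a pair of degree one \emph{isolated} if it meets no other primitive pair, and let $\cP$ be the set of isolated pairs. For $P\in\cP$ and $k\ge1$ put
\[
\begin{array}{lll}
\cY_P=\{s_P\},& e_{P,k}=s_P^k&\text{if }\mu_P=1,\\[2pt]
\cY_P=\{s_P,t_P\},& e_{P,k}=s_P^{\,k-2\lfloor k/2\rfloor}\,t_P^{\lfloor k/2\rfloor}&\text{if }\mu_P\ne1.
\end{array}
\]
Let $M_P=\bigoplus_{k\ge1}A_P\,e_{P,k}$, $\cY=\bigcup_{P\in\cP}\cY_P$ and $\nu=|\cY|$. Finally, let $\cN$ consist of the following $\nu(\nu+3)/2$ quadratic monomials, where $P\neq Q$ range over $\cP$:
\[
x_vy\quad(v\in P,\ y\in\cY_P),\qquad s_P^2\quad(\mu_P\ne1),\qquad yz\quad(y\in\cY_P,\ z\in\cY_Q).
\]
Our first result presents the Cox ring whenever it is finitely generated.

\begin{introthm}\label{thm:1}
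The hypersurface $X$ is a Mori dream space if and only if
\begin{itemize}
\item[$(*)$] $\Delta$ has at most one primitive pair of degree two, and no vertex of such a pair is a sum of two vertices.
\end{itemize}
When $(*)$ holds, the Cox ring is as follows.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If there is no pair of degree two, then
\[
\cR(X)=R\oplus\bigoplus_{P\in\cP}M_P .
\]
It is generated by the $x_v$ and $\cY$. The ideal of relations is generated by $f$ and by the $\nu(\nu+3)/2$ equations which expand the monomials of $\cN$ in this direct sum.
\item If $\{v_1,v_2\}$ is a pair of degree two, then $\cR(X)$ has an involution $\xi\mapsto\bar\xi$, the subring $R_0=R[\bar x_1,\bar x_2]$ is the complete intersection \eqref{eq:ci}, and
\[
\cR(X)=R_0\oplus\bigoplus_{P\in\cP}\bigl(M_P\oplus\overline{M}_P\bigr).
\]
It is generated by the $x_v$, $\bar x_1,\bar x_2$, $\cY$ and $\overline{\cY}$. The ideal of relations is generated by $(2\nu+1)(\nu+3)$ equations. These are the three equations of $R_0$ and the expansions of the monomials of $\cN$, of their conjugates, and of the products $y\bar z$ with $y,z\in\cY\cup\{x_1,x_2\}$ not both in $\{x_1,x_2\}$.
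\end{enumerate}
In both cases, none of the generators adjoined to the $x_v$ can be omitted.
\end{introthm}

The four cases of \cite[Thm.~1]{alu} are (i) with $\nu=1,2$ and (ii) with $\nu=0$. In general $\nu$ is unbounded, as products show. The relations attached to a single pair are written out in \eqref{eq:five}, and all the others come from the elementary division procedure of Remark~\ref{rem:compute}.

Our second result does not require $(*)$. Every birational self-map of $X$ is an isomorphism in codimension one, so $\Bir(X)$ acts on the homogeneous elements of $\cR(X)$, taken up to scalars. Write $x^I=\prod_{v\in I}x_v$. Let $I,J\subseteq\cV$ be disjoint non-empty sets such that $\{v,w\}$ is a primitive pair for all $v\in I$ and $w\in J$. We put
\[
s_{I,J}=\frac{f_I}{x^Ix^J},
\]
where $f_I$ is the sum of the terms of $f$ not divisible by $x^I$. For example, $s_P=s_{\{a\},\{b\}}$.

\begin{introthm}\label{thm:2}
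For every smooth Fano polytope of dimension $n\geq3$, the ring $\cR(X)$ is generated by the $\Bir(X)$-translates of the finitely many sections
\[
x_v,\qquad s_{I,J},\qquad t_P,\qquad u_P,
\]
where $P$ runs over the primitive pairs of degree one.
\end{introthm}

For hypersurfaces of Wehler type there are no pairs of degree one, and we recover the generators of \cite{oyz}. That paper also gives relations. We do not determine the relations when $(*)$ fails.

The same method counts sections. A \emph{wall} is a set $\gamma\subseteq\cV$ of the form $\{v,-v\}$, or of the form $\{a,b,-c\}$ with $a+b=c\in\cV$. For a class $D=\sum n_vD_v$, where the $D_v$ are the invariant prime divisors, put $D\cdot\gamma=\sum_{v\in\gamma}n_v$. We call $D$ \emph{reduced} if $D\cdot\gamma\ge0$ for every wall. For a monomial $m\in S$, let $\kappa(m)$ be the rank of the reduced cohomology group $\widetilde H^0$ of the subcomplex of $\partial\Delta$ induced on $\cV_m=\{v: x_v\nmid m\}$.

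\begin{introthm}\label{thm:3}
Every effective class of $X$ is $\Bir(X)$-equivalent to a reduced class. If $D$ is reduced, then
\[
h^0(X,D)=\dim R_D+\sum_{m}\Bigl(\kappa(m)+\sum_P\#\bigl\{k\ge2:\ m\in\mu_P^{\lceil k/2\rceil}\omega_P^kA_P\bigr\}\Bigr),
\]
where $m$ runs over the monomials of $S_D$ and $P$ over the pairs of degree one. In particular, the monoid of effective classes of $X$ is the union of the $\Bir(X)$-translates of that of $\PP_\Delta$.
\end{introthm}

For big divisors on varieties of Calabi--Yau type, Constantin, Lukas and Sheridan express $h^0$ as an Euler characteristic on a minimal model \cite{cls}. The formula above involves only the polytope, and $D$ need not be big.

Section~\ref{sec:1} describes how primitive pairs can meet, and Section~\ref{sec:2} studies poles along the irrelevant locus. Theorem~\ref{thm:1} is proved in Section~\ref{sec:3}, and Theorems~\ref{thm:2} and~\ref{thm:3} in Section~\ref{sec:4}. Section~\ref{sec:5} contains examples.

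\section{Preliminaries}\label{sec:1}

We first realize $\cR(X)$ inside the fraction field of $R$. We then classify the connected components of the graph of primitive pairs.

\subsection{The hypersurface and its Cox ring}

We identify a proper face of $\Delta$ with its set of vertices. Two vertices form a \emph{primitive pair} if they do not form a face \cite{bat}. This happens exactly when their sum is a vertex (degree one) or zero (degree two).

Let $M$ be the character lattice and $\Delta^\circ$ the polar polytope. The monomials of $f$ have exponents $n_v=\langle p,v\rangle+1$, with $p\in\Delta^\circ\cap M$. Thus, for vertices $\pm v$ and $a+b=c$,
\begin{equation}\label{eq:exp}
n_v+n_{-v}=2,\qquad n_a+n_b=n_c+1 .
\end{equation}
Moreover, $f\notin\langle x_v:v\in I\rangle$ if and only if $I$ is a face. Let $\tau$ be a facet, $p_\tau$ the dual vertex of $\Delta^\circ$, and $\{v^*\}_{v\in\tau}$ the dual basis of $M$. The edges of $\Delta^\circ$ at $p_\tau$ have directions $v^*$, so
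\begin{equation}\label{eq:edge}
p_\tau+v^*\in\Delta^\circ\qquad\text{for all }v\in\tau .
\end{equation}

By Bertini's theorem, $X$ and the divisors $X_v=X\cap D_v$ are smooth and irreducible, and $X$ contains no torus orbit. Likewise, consider polynomials whose coefficients are disjoint sets of coefficients of $f$. They cut out the expected codimension in any orbit on which none of them vanishes identically. In particular, every common factor of two of them is a monomial.

The restriction $\Cl(\PP_\Delta)\to\Cl(X)$ is an isomorphism, by the Lefschetz theorem if $n\ge4$ and by the Noether--Lefschetz theorem \cite{rs} if $n=3$. Hence $\cR:=\cR(X)$ is the ring of regular functions on the complement $\widehat X$ of the irrelevant locus in $\Spec R$; see \cite{hlu} and \cite[\S2]{alu}. The divisors of $\Spec R$ outside $\widehat X$ are the subspaces $L_Q=V(x_v:v\in Q)$, where $Q$ is a primitive pair. The domain $R$ need not be normal, but it is Cohen--Macaulay, so regularity of a rational function can be tested in codimension one. Therefore
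\begin{equation}\label{eq:cox}
\cR=\Gamma\Bigl(\Spec R\setminus\bigcup_QL_Q,\ \mathcal O\Bigr).
\end{equation}
Up to rescaling the graded pieces, the elements of $\Bir(X)$ correspond to the automorphisms of $\cR$ which permute these pieces.

\subsection{The graph of primitive pairs}

Let $G$ be the graph on $\cV$ whose edges are the primitive pairs. The words \emph{neighbour} and \emph{component} will refer to $G$. The next lemma goes back to Reid \cite{reid} and Casagrande \cite{cas}, and we include a short proof.

\begin{lemma}\label{lem:comb}
Let $a,b,c$ be vertices with $a+b=c$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item A face containing $c$, but neither $a$ nor $b$, remains a face when either $a$ or $b$ is added.
\item If $b'\ne b$ and $c'=a+b'$ are vertices, then $b'=-c$ and $c'=-b$. In particular, every neighbour of $a$ lies in $\{b,-a,-c\}$.
\item The greatest common divisor of the monomials of $f|_{x_v=0}$ is $x_{-v}^2\prod_{w+v\in\cV}x_w$, for any $v\in\cV$.
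\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\tau$ be a facet containing the face. Then $p_\tau$ takes the values $-1$ and $0$ on $a$ and $b$, say in this order. So $a\in\tau$, and the point $p_\tau+a^*$ of $\Delta^\circ$ takes the value $-1$ on $b$ and on $\tau\setminus\{a\}$.

(ii) By (i), $b'\neq c$ and $\{b',c\}$ is not a face. Suppose that $w=b'+c=b+c'$ is a vertex. Two applications of (i) give a facet $\tau\supseteq\{w,c,c'\}$. The relation $a+w=c+c'$ forces $a\in\tau$, and then contradicts the linear independence of $\tau$. Hence $w=0$.

(iii) The given monomial divides $f|_{x_v=0}$ by \eqref{eq:exp}. Its exponent of $x_w$ is attained by a facet through $\{v,w+v\}$ if $w+v\in\cV$, and by a facet through $\{v,w\}$ if $w$ is not a neighbour of $v$. The exponent of $x_{-v}$ is always $2$.
\end{proof}

By (ii), the pair $\{a,b\}$ is isolated if and only if $-a,-b\notin\cV$. If it is not isolated, each element of $H=\{\pm a,\pm b,\pm c\}\cap\cV$ lies in a pair of degree one contained in $H$. Then (ii) shows that $H$ is a whole component. So a component with at least one edge has one of five types:
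\begin{itemize}
\item[A:] an isolated pair of degree one;
\item[B:] a pair $\{v_1,v_2\}$ with $v_1+v_2=0$;
\item[C:] four vertices with $v_1+v_2=0$, $v_1+v_4=v_3$ and $v_2+v_3=v_4$;
\item[D, E:] five, respectively six, of the vectors $\pm a,\pm b,\pm c$.
\end{itemize}
Every wall contains a primitive pair, and all the primitive pairs in it lie in one component. We \emph{attach} the wall to that component. Type A carries one wall if $-c\in\cV$ and none otherwise. Types B, C, D and E carry $1$, $1$, $3$ and $5$ walls respectively, all contained in the component.

\section{Poles along the irrelevant locus}\label{sec:2}

This section contains the main estimate, a divisibility property of the leading coefficient of a pole. We then show that $t_P$ and $u_P$ attain the bound, and describe the elements with only simple poles.

\subsection{Leading coefficients}

Fix a pair $P=\{a,b\}$ of degree one, and let $c=a+b$. By \eqref{eq:exp}, the part of $f$ linear in $x_a,x_b$ is $f|_{x_c=0}$. Lemma~\ref{lem:comb} then gives the expression for $f$ in the introduction, with $\alpha,\beta$ non-zero and coprime. The variables dividing $\omega$ correspond to the vertices outside $P$ which are not neighbours of $c$. One of them is $x_c$.

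At the generic point of $L_P=\Spec A_P$ the variety $\Spec R$ is smooth, and $\pi=x^{\cV}/(g\beta x_b)$ is a uniformizer of degree $0\in\Cl(X)$. In the completion $\Frac(A_P)[[\pi]]$ we have
\begin{equation}\label{eq:param}
x_a=\frac{\beta x_{-c}}{\omega}\pi,\qquad
x_b=-\frac{\alpha x_{-c}}{\omega}\pi+\cdots,\qquad
\alpha x_a+\beta x_b=-\frac{\rho\, x_{-c}^2}{g\,\omega^2}\pi^2+\cdots,
\end{equation}
where $\rho=(q_0\beta^2-q_1\alpha\beta+q_2\alpha^2)|_{L_P}$. If $\xi$ is homogeneous with a pole of order $k$ along $L_P$, its \emph{leading coefficient} $\lambda_P(\xi)=(\pi^k\xi)|_{L_P}$ has the same degree as $\xi$.

\begin{proposition}\label{prop:lead}
Let $\xi\in\cR_D$ have a pole of order $k\ge1$ along $L_P$. Then
\[
\lambda_P(\xi)\in\mu^{\lceil k/2\rceil}\omega^k\,A_P[\varepsilon^{-1}].
\]
If $D$ is reduced, then $\lambda_P(\xi)\in\mu^{\lceil k/2\rceil}\omega^kA_P$.
\end{proposition}

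\begin{proof}
Put $\lambda=\lambda_P(\xi)$. Let $h\in A_P$ be irreducible and prime to $\varepsilon$, and let $\eta$ be the generic point of $V(x_a,x_b,h)$. By Lemma~\ref{lem:comb}(ii), no $L_Q$ with $Q\neq P$ contains $\eta$. Hence
\[
x_a^k\xi,\qquad x_b^k\xi,\qquad(\alpha x_a+\beta x_b)^k\xi^2
\]
are regular at $\eta$, and so are their restrictions to $L_P$. As $\alpha$ and $\beta$ are coprime, the first two show by \eqref{eq:param} that $\lambda/\omega^k$ is regular at $\eta$.

Suppose that $h=x_v$ divides $\mu$, and let $w=v+c\in\cV\setminus P$. By Lemma~\ref{lem:comb}(i), the sets $\{c,w\}$, $\{c,w,b\}$, $\{c,w,a\}$ and then $\{w,a,v\}$ are faces. A facet through $\{c,w,b\}$ gives a monomial of $f$ with $n_c=n_b=0$ and $n_v=1$, so $x_v\nmid\alpha$. A facet through $\{w,a,v\}$ gives one with $n_a=n_v=0$ and $n_b=2$, so $x_v\nmid q_2|_{L_P}$. Since the coefficients of $q_2$ are general, $x_v\nmid\rho$. The third function now shows that $\lambda^2/x_v^k$ is regular at $\eta$. This proves the first assertion.

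The Laurent polynomial $\lambda$ has degree $D$ and does not involve $x_a$ or $x_b$. So the exponents of $x_{-a},x_{-b},x_{-c}$ in it, when these are variables, are the values of $D$ on the walls
\begin{equation}\label{eq:walls}
\{a,-a\},\qquad\{b,-b\},\qquad\{a,b,-c\}.
\end{equation}
The second assertion follows.
\end{proof}

Taking any monomial of $\lambda_P(\xi)$, we can write $D=\sum n_vD_v$ with
\begin{equation}\label{eq:class}
n_a=n_b=0,\qquad n_v\ge k\ \text{ if }x_v\mid\omega,\qquad n_v\ge k/2\ \text{ if }x_v\mid\mu .
\end{equation}
The remaining coefficients are the values of $D$ on the walls \eqref{eq:walls}. In particular, a pole along $L_P$ forces the number $D\cdot C_P:=n_a+n_b-n_c$, which depends only on $D$, to be negative.

\subsection{The sections $s_P$, $t_P$ and $u_P$}

Write $s=s_P$ and $t=x_{-a}x_{-b}t_P$. The equation $f=0$ gives $(g\alpha+q_0x_a)/x_b=-s-q_1$, and therefore
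\begin{equation}\label{eq:five}
\begin{gathered}
x_as=g\beta+q_2x_b,\qquad x_bs=-g\alpha-q_0x_a-q_1x_b,\\
x_at=\alpha q_2-\beta(s+q_1),\qquad x_bt=\alpha s+\beta q_0,\qquad s^2=-gt-q_1s-q_0q_2 .
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:stu}
The elements $s_P,t_P,u_P$ belong to $\cR$. Along $L_P$ they have poles of orders $1,2,3$, with leading coefficients
\[
\varepsilon\mu\omega,\qquad-\mu\omega^2,\qquad2\mu^2\omega^3 .
\]
They have no pole along $L_Q$ for any other pair $Q$ of degree one.
\end{lemma}

\begin{proof}
The leading terms follow from \eqref{eq:param}, since $\theta(A_P)=0$ and $\theta(\pi)=\varepsilon\mu\omega+O(\pi)$. In particular, the degree of $t_P$ vanishes on the walls \eqref{eq:walls}.

By \eqref{eq:five}, $s$ and $t$ are regular outside $L_P$. If $-a\in\cV$, then $x_{-a}$ divides $\beta$ and $q_2$ by \eqref{eq:exp}, so the formula for $x_at$ shows that $t$ vanishes on $X_{-a}$. The same holds for $-b$. Thus $t_P\in\cR$, and hence $\theta(t_P)\in\cR$.

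Let $w\in\{-a,-b,-c\}$ be a vertex, and let $\gamma$ be the corresponding wall in \eqref{eq:walls}. The Euler field $\sum_{v\in\gamma}x_v\,\partial/\partial x_v$ is tangent to $\widehat X$ and kills $t_P$. At a general point of $\widehat X\cap V(x_w)$ it is a non-zero combination of $\partial/\partial x_a$ and $\partial/\partial x_b$ annihilated by $df$. So $\theta$ is a multiple of it there, and $\theta(t_P)$ vanishes on $X_w$. Hence $u_P\in\cR$.

The element $s_P$ is regular outside $L_P$. Let $D$ be the degree of $t_P$ or $u_P$, which we read from the leading coefficient. In view of the denominators, it is enough to show $D\cdot C_Q\ge0$ for the pairs $Q\ne P$ of degree one meeting $\{\pm a,\pm b,-c\}$. If $P$ is not isolated, then $\mu=1$, and the sum of $Q$ is an element of $\{\pm a,\pm b,-c\}$. Its variable does not divide $\omega$, so $D\cdot C_Q\ge0$. If $P$ is isolated, then $Q=\{-c,w\}$ with $w-c\in\cV$. By Lemma~\ref{lem:comb}(i), $w$ is not a neighbour of $c$. So $x_w$ has maximal exponent in the leading coefficient, and again $D\cdot C_Q\ge0$.
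\end{proof}

\subsection{Simple poles}

A term of $f$ not divisible by $x^I$ is divisible by $x^J$. So $s_{I,J}$ can be written with either denominator $x^I$ or $x^J$. It therefore lies in $\cR$, and has at most simple poles along the $L_P$ with $P$ of degree one. Let $\cR^1_D\subseteq\cR_D$ be the subspace of all elements with this property.

\begin{proposition}\label{prop:simple}
Let $D$ be reduced. Then $\cR^1_D$ is spanned by $R_D$ and by monomial multiples of the $s_{I,J}$. Moreover $\dim\cR^1_D/R_D=\sum_m\kappa(m)$, where $m$ runs over the monomials of $S_D$.
\end{proposition}

\begin{proof}
Let $\xi\in\cR^1_D$. We claim that $x_w\xi$ is regular at the generic point of $L_Q$ for every primitive pair $Q$ and every $w\in Q$. This is clear in degree one. In degree two, let $K$ be the field generated by the variables outside $Q$. Then $f$ defines a point of degree two of $\PP^1_K$, and $x_w\xi$ is a section of $\mathcal O(D\cdot Q+1)$ on it. As $D\cdot Q+1\ge1$, this section comes from a binary form over $K$, which proves the claim.

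Hence $(x^{\cV}/x_v)\xi\in R$ for all $v$. Choose a homogeneous $\Phi\in S$ representing $x^{\cV}\xi$. For each $v$ there is a unique $\phi_v\in S_D$, not involving $x_v$, with
\[
\Phi\equiv\phi_vf\pmod{x_v}.
\]
For a monomial $m\in S_D$ and $v\in\cV_m$, let $\chi_m(v)$ be the coefficient of $m$ in $\phi_v$. If $\{v,w\}$ is a face, then $f\notin\langle x_v,x_w\rangle$, so $\phi_v\equiv\phi_w$ modulo $\langle x_v,x_w\rangle$. Thus $\chi_m$ is locally constant on the subcomplex induced on $\cV_m$. Adding a multiple of $f$ to $\Phi$ adds constants to the $\chi_m$. We obtain a linear map
\[
\cR^1_D\longrightarrow\bigoplus_m\widetilde H^0(\cV_m,\C)
\]
which kills $R_D$. If all the $\chi_m$ are constant, then $\Phi-f\sum_m\chi_mm$ is divisible by every variable, so $\xi\in R$. The kernel is therefore $R_D$.

Finally, let $\cV_m=I\sqcup J$, with $I$ and $J$ non-empty and joined by no edge of $\Delta$. For $\xi=(m/x^{\cV\setminus\cV_m})s_{I,J}$ we may take $\Phi=mf_I$. Then $\phi_v=m$ for $v\in I$, and $\phi_v=0$ otherwise. The images of these elements span the target.
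\end{proof}

\section{Proof of Theorem~\ref{thm:1}}\label{sec:3}

We begin by lifting to $\cR$ the involution defined by a pair of degree two. The direct sum decomposition then follows by removing poles one order at a time, and the relations follow from the decomposition.

\subsection{The involution}

In this subsection we do not assume $(*)$. Consider a component of type B or C, write $x_i=x_{v_i}$, and put $x_3=x_4=1$ in type B. By \eqref{eq:exp},
\[
f=h_1x_1^2x_3+h_2x_1x_2+h_3x_2^2x_4,
\]
where the $h_i$ are non-zero polynomials in $x_3x_4$ and in the variables outside the component. By Lemma~\ref{lem:comb}(iii), no variable divides $h_1$ or $h_3$. In type C, the face $\{v_3,v_4\}$ shows that neither $x_3$ nor $x_4$ divides $h_2$.

The element $\bar x_1=h_3/x_1$ can also be written with denominator $x_2^2x_4$, so it lies in $\cR$. The same holds for $\bar x_2=h_1/x_2$. They satisfy the equations of \cite[Thm.~1(ii),(iii)]{alu}:
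\begin{equation}\label{eq:ci}
x_1\bar x_1=h_3,\qquad x_2\bar x_2=h_1,\qquad h_2+x_1x_3\bar x_2+x_2x_4\bar x_1=0 .
\end{equation}
For $\xi\in\cR_D$ put $d(\xi)=D\cdot\{v_1,v_2\}$.

\begin{lemma}\label{lem:inv}
The equations \eqref{eq:ci} present $R_0=R[\bar x_1,\bar x_2]$ as an $S$-algebra. The exchanges $x_1\leftrightarrow\bar x_1$, $x_2\leftrightarrow\bar x_2$, $x_3\leftrightarrow x_4$ extend to an involution $\xi\mapsto\bar\xi$ of $\cR$ fixing the other variables. It permutes the graded pieces, and $d(\bar\xi)=-d(\xi)$.
\end{lemma}

\begin{proof}
Let $r=|\cV|$, and let $W\subseteq\C^{r+2}$ be the scheme defined by \eqref{eq:ci}. We split $W\cap V(x_1)$ into three parts. Where $x_2x_4\ne0$, we have $h_3=0$ and both $\bar x_i$ are determined. Where $x_2\ne0$ and $x_4=0$, we have $h_3=0$ and $\bar x_2$ is determined. Where $x_2=0$, we have $h_1=h_3=0$. Each part has dimension at most $r-2$, and the same holds for $W\cap V(x_2)$. So $W$ is a complete intersection of dimension $r-1$, and $x_1x_2$ is not a zero divisor on it. Its coordinate ring thus embeds in $R_{x_1x_2}$, with image $R_0$.

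The exchanges preserve \eqref{eq:ci}, so they define an involution of $R_0$ and of $\Frac R$. It sends each variable to a homogeneous element, and each monomial of $f$ to an element of degree $\deg(h_2\bar x_1\bar x_2)$. By \eqref{eq:edge}, the ratios of these monomials generate $M$. So the involution acts on $\Cl(X)$, and it changes the sign of $d$.

It remains to prove that it preserves $\cR$. By \eqref{eq:cox}, it suffices to show that no divisor of $X$ lies in $\{\bar x_v=\bar x_w=0\}$ when $\{v,w\}$ is a primitive pair. This is clear for pairs outside the component. For the others, up to symmetry, the locus lies in $V(h_1,h_2,h_3)$ or in $V(x_3,h_2,h_3)$. These sets meet the orbits of codimension at most one in subsets of codimension at least three in $\PP_\Delta$. Since $X$ contains no orbit, they contain no divisor of $X$.
\end{proof}

\subsection{Generators and relations}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
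The necessity of $(*)$ is \cite[Thm.~2]{alu}; see also Remark~\ref{rem:nonfg}. Assume $(*)$. There is then no component of type D or E, and at most one of type B or C. The only possible wall is the pair of degree two. In case (i), put $R_0=R$ and ignore all conjugates below.

For $P\in\cP$ we have $\varepsilon=1$. By Lemma~\ref{lem:stu}, $e_{P,k}$ has a pole of order $k$ along $L_P$, with leading coefficient $\pm\mu^{\lceil k/2\rceil}\omega^k$. In particular, the sum defining $M_P$ is direct. In type C, for $Q=\{v_1,v_4\}$ we have $s_Q=x_2^2\bar x_1$, $\varepsilon=x_2$ and $\mu_Q=1$. So $(x_2\bar x_1)^k\in R_0$ has a pole of order $k$ along $L_Q$, with leading coefficient $\omega_Q^k$. The pair $\{v_2,v_3\}$ is symmetric. None of these elements has a pole along a second pair of degree one.

\emph{The decomposition.} Let $\xi\in\cR_D$ with $D$ reduced. By Proposition~\ref{prop:lead}, any pole of $\xi$ along a pair $P$ of degree one can be lowered by subtracting an $A_P$-multiple, of degree $D$, of one of the elements above. After finitely many steps we reach $\cR^1_D$.

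Now $s_{I,J}+s_{J,I}\in R$, and $I\cup J$ lies in one component. So, up to sign and modulo $R$, each $s_{I,J}$ is either some $s_P$ with $P\in\cP$, or a monomial multiple of $\bar x_1$ or $\bar x_2$. Also $S\,s_P\subseteq R+M_P$ by \eqref{eq:five}. Proposition~\ref{prop:simple} therefore gives $\xi\in R_0+\sum M_P$. If $D$ is not reduced, we apply this to $\bar\xi$.

Every non-zero element of $M_P$ has a pole along $L_P$, while the elements of $R_0$ and of $M_Q$, for $Q\ne P$, have none. In case (ii), a pole along $L_P$ with $P\in\cP$ forces $d>0$, by \eqref{eq:class}. So $d>0$ on the homogeneous elements of $M_P$, and $d<0$ on those of $\overline M_P$. Hence the sum is direct. We also see that the elements of $\cY_P$ are the only generators with a pole along $L_P$.

\emph{The relations.} Work in the polynomial ring on the generators. Give $s_P,\bar s_P$ weight $1$, give $t_P,\bar t_P$ weight $2$, and give the other generators weight $0$. The expansion of an element involves $e_{P,k}$ only if the element has a pole of order at least $k$ along $L_P$. It involves $\bar e_{P,k}$ only if the conjugate element does.

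Consider one of the quadratic monomials in the statement, other than $s_P^2$ and $\bar s_P^2$. If both factors have positive weight, they belong to different sets among the $\cY_P$ and $\overline{\cY}_P$. So each term of the expansion has weight at most the larger of their two weights. Otherwise, up to conjugation, the monomial is the product of an element of $\cY_P$ with one of $x_a,x_b,\bar x_1,\bar x_2$. These four elements vanish on $L_P$, because $h_1,h_3\in\langle x_a,x_b\rangle$. In either case, all terms of the expansion have smaller weight than the monomial. The expansion of $s_P^2$ is $-gt_P$ plus terms of smaller weight, and similarly for $\bar s_P^2$.

Argue by induction on the weight, and then on the number of factors of weight $1$. Modulo the stated relations, every polynomial becomes a combination of monomials divisible by none of the listed quadratic ones. Such a monomial lies in $S[\bar x_1,\bar x_2]$, in some $A_Pe_{P,k}$, or in some $\overline A_P\bar e_{P,k}$. If a combination of them vanishes in $\cR$, then by directness it is a relation of $R_0$. By Lemma~\ref{lem:inv}, the stated relations therefore generate the ideal. In case (ii) their number is $3+\nu(\nu+3)+(\nu+2)^2-4=(2\nu+1)(\nu+3)$.

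\emph{Irredundancy.} The classes $\deg t_P-\deg s_P=\deg\omega$ and $2\deg s_P-\deg t_P=\deg\mu$ are effective, and they are non-zero when $t_P\in\cY$. So a monomial of degree $\deg s_P$ cannot contain $t_P$, and one of degree $\deg t_P$ cannot contain $s_P^2$. Comparing poles along $L_P$, we see that no element of $\cY_P$ is a polynomial in the other generators.

In case (ii), a monomial of degree $\deg x_1$ contains no element of $\cY$, because $x_1x_2$ divides $\mu\omega$. As $d(x_1)>0$, it contains $x_1$ or $x_2$. Since $x_2$ does not divide $x_1$ in $\cR$, the generator $x_1$ cannot be omitted, and likewise $x_2$. Conjugation gives the remaining cases.
\end{proof}

\begin{remark}\label{rem:compute}
The proof computes the expansion of any homogeneous element given as a Laurent polynomial. The coefficients of the $e_{P,k}$ are read successively from its series in $\pi$, and the proof of Proposition~\ref{prop:simple} treats the remainder. Denominators are cleared one variable at a time: if $\Phi\in S$ and $\Phi/x_v\in R$, this quotient is represented by the polynomial $(\Phi-\phi f)/x_v$, where $\phi=(\Phi/f)|_{x_v=0}$. No saturation or normalization is involved.
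\end{remark}

\section{Proofs of Theorems~\ref{thm:2} and~\ref{thm:3}}\label{sec:4}

Section~\ref{sec:2} controls the sections of reduced classes, so we must move an arbitrary effective class to a reduced one. We use elliptic fibrations of the kind considered in \cite[\S4]{alu}, together with a descent in the spirit of \cite{co,yan}.

\subsection{Elliptic fibrations}

Let $H\subseteq\cV$ be one of the following sets:
\begin{enumerate}[label=(\alph*)]
\item $\{\pm v,\pm w\}$, with $v$ and $w$ in different components;
\item $\{a,b,c,-c\}$, with $\{a,b\}$ isolated and $c=a+b$;
\item a component of type D or E.
\end{enumerate}
Then $H$ spans a plane, and consecutive vectors of $H$ form faces of $\Delta$. So $H$ defines an open set $U\simeq F\times T$ of $\PP_\Delta$, where $T=(\C^*)^{n-2}$. The surface $F$ is $\PP^1\times\PP^1$ in case (a), $\mathbb F_1$ in case (b), and a del Pezzo surface of degree $7$ or $6$ in case (c). The generic fibre $E$ of $X\cap U\to T$ is a smooth curve of genus one.

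\begin{lemma}\label{lem:ell}
The restriction $\Pic F\to\Pic E$ is an isomorphism. In particular, an effective class $D$ of $X$ has $\deg D|_E>0$ unless $D|_F=0$.
\end{lemma}

\begin{proof}
The edges of the anticanonical polygon of $F$ have length at most $3$. So each of its lattice points is the origin, a vertex, or next to a vertex on an edge. By \eqref{eq:edge}, all of them lift to $\Delta^\circ\cap M$. Hence $H^0(-K_{\PP_\Delta})$ surjects onto $H^0(-K_F)$ on each fibre of $U\to T$.

The singular members of $|-K_F|$ form the dual variety of $F$, which is irreducible and contains an integral nodal curve. So the non-integral members have codimension at least two. As $f$ is general, the fibres of $X\cap U\to T$ are integral curves outside codimension two in $T$. They are curves outside codimension $h^0(-K_F)\geq7$. Every vertical prime divisor is therefore the pullback of a divisor of $T$, and is principal. Thus
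\[
\Pic E=\Cl(X\cap U)=\Cl(X)/\langle X_v:v\notin H\rangle=\Pic F.\qedhere
\]
\end{proof}

\begin{remark}\label{rem:nonfg}
If $(*)$ fails, such a set $H$ exists. The effective monoid of $X$ then surjects onto that of $E$, which consists of $0$ and of all classes of positive degree. As $\Pic E$ has rank at least two, this monoid is not finitely generated, and neither is $\cR$.
\end{remark}

\subsection{Reduction of effective classes}

\begin{lemma}\label{lem:step}
Let $D$ be effective, and let $\gamma$ be a wall with $D\cdot\gamma=-\ell<0$. Some $\Bir(X)$-translate of $D$ is non-negative on all walls attached to the component of $\gamma$, and is at most $\ell$ on one of them.
\end{lemma}

\begin{proof}
For types B and C we use Lemma~\ref{lem:inv}. For the other types take $H$ as in (b) or (c), and put $e=\deg D|_E>0$. The translations and the involutions of $E$ are birational maps of $X$. They send $D|_E$ to all the classes
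\begin{equation}\label{eq:orbit}
D|_E+e\eta\quad(\deg\eta=0),\qquad -D|_E+e\eta\quad(\deg\eta=2),
\end{equation}
where $\eta\in\Pic E=\Pic F$. In type A take $\eta=2D_c|_E$. Since $D_c\cdot\gamma=0$, the new value on $\gamma$ is $\ell$.

In type D, the values $d_1,d_2,d_3$ on the three walls identify $\Pic F$ with $\mathbb Z^3$, and the degree on $E$ is $d_1+d_2+d_3$. In type E, let $d_1,d_2,d_3$ be the values on the pairs and $d_4,d_5$ those on the triples. They identify $\Pic F$ with the lattice $d_1+d_2+d_3=d_4+d_5$, and this common sum is the degree. Both facts are immediate on the $(-1)$-curves.

The residues in $[0,e)$ of the coordinates $d_1,d_2,d_3$ of $D$ add up to $0$, $e$ or $2e$. So there are a sign and integers $d_1',d_2',d_3'\ge0$ with sum $e$ such that $d_i'\equiv\pm d_i\pmod e$; the sign is negative in the last case. In type E, choose $d_4',d_5'\ge0$ with sum $e$ and the same congruences. Then $d'$ is one of the classes \eqref{eq:orbit}. If $d_i=-\ell$, then $d_i'\le\ell$ or $e-d_i'\le\ell$. In the second case another coordinate of $d'$ is at most $\ell$.
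\end{proof}

Put $w_\gamma=2$ if the wall $\gamma$ is attached to a component of type A, and $w_\gamma=1$ otherwise. For a class $D$ which is not reduced, define the positive integer
\[
\delta(D)=\max_\gamma\,(-w_\gamma\,D\cdot\gamma).
\]

\begin{lemma}\label{lem:key}
Let $D$ be effective and not reduced, and let $\delta(D)$ be attained at $\gamma$. Then $w_{\gamma'}\,D\cdot\gamma'>\delta(D)$ for every wall $\gamma'$ attached to a different component.
\end{lemma}

\begin{proof}
Put $\ell=-D\cdot\gamma$, and fix $0\ne\xi\in\cR_D$.

\emph{Case 1: both walls are pairs, or they are a pair and a triple which meet.} Then $H=\gamma\cup\gamma'$ is as in (a) or (b). The degree of $D|_E$ is a positive multiple of $w_\gamma D\cdot\gamma+w_{\gamma'}D\cdot\gamma'$, and Lemma~\ref{lem:ell} applies.

\emph{Case 2: $\gamma$ is a triple, and we are not in Case 1.} Over the field generated by the variables outside $\gamma$, the polynomial $f$ defines an integral plane cubic. On it $\xi$ is a rational section of $\mathcal O(-\ell)$. Its poles lie at the coordinate points given by the primitive pairs $P\subseteq\gamma$, and their orders add up to at least $3\ell$. Let $P=\{a,b\}$ carry the largest order $k$, and write $D$ as in \eqref{eq:class}.

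In type A we have $k\ge3\ell$ and $\delta(D)=2\ell$. Also $n_{-c}=-\ell$, and $n_v\ge k/2$ for $v\notin\gamma$. The wall $\gamma'$ contains neither $a$ nor $b$. If $-c\notin\gamma'$, then $D\cdot\gamma'\ge k>2\ell$. Otherwise $\gamma'$ is a triple whose other two vertices add up to $c$. They are not neighbours of $c$, so $D\cdot\gamma'\ge2k-\ell>2\ell$.

In types D and E we have $k\ge\ell=\delta(D)$. Outside the component $n_v\ge k$, and inside it $n_v\ge-\ell$ by the choice of $\gamma$. If $\gamma'$ misses the component, then $D\cdot\gamma'\ge2k>\ell$. Otherwise $\gamma'$ is of type A and meets it in one vertex, so $w_{\gamma'}D\cdot\gamma'\ge2(2k-\ell)>\ell$.

\emph{Case 3: $\gamma$ is a pair and $\gamma'$ is a disjoint triple.} Here $\delta(D)=\ell$. Put $j=D\cdot\gamma'$. Replace the three variables of $\gamma'$ by binary linear forms with indeterminate coefficients. Away from the origin of the two new variables, this substitution is a smooth morphism with irreducible fibres. So it preserves integrality and orders of poles.

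Over the field generated by these coefficients and the variables outside $\gamma\cup\gamma'$, we get an integral curve of bidegree $(2,3)$ in $\PP^1\times\PP^1$. On it $\xi$ is a rational section of $\mathcal O(-\ell,j)$, which has degree $2j-3\ell$. If there are no poles, then $j\ge3\ell/2>\ell$.

A pole can only lie at the rational point given by a primitive pair $Q$ joining $\gamma$ to $\gamma'$. Then $\gamma'=\{a,b,-c\}$ is of type A, and $Q$ has degree one and contains $-c$. So there are at most two poles. Let $k$ be the largest order, attained at $Q$. Since $x_ax_b$ divides $\omega_Q$, \eqref{eq:class} gives $j\ge2k$. Hence $2j-3\ell\ge-2k\ge-j$, and $w_{\gamma'}j\ge2\ell>\ell$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorems~\ref{thm:2} and~\ref{thm:3}]
Let $D$ be effective and not reduced. Apply Lemma~\ref{lem:step} to a wall at which $\delta(D)$ is attained. We obtain a translate $D'$, and a wall $\gamma'$ of the same component with $w_{\gamma'}D'\cdot\gamma'\le\delta(D)$. If $D'$ is not reduced, then $\delta(D')$ is attained at a wall of another component, and Lemma~\ref{lem:key} gives
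\[
\delta(D')<w_{\gamma'}D'\cdot\gamma'\le\delta(D).
\]
So after finitely many steps we reach a reduced class.

Now let $D$ be reduced. For a pair $P$ of degree one and $k\ge2$, put $t_{P,k}=t_P^{k/2}$ if $k$ is even, and $t_{P,k}=u_Pt_P^{(k-3)/2}$ if $k$ is odd. By Lemma~\ref{lem:stu}, this element has a pole of order $k$ along $L_P$, with leading coefficient $\mu^{\lceil k/2\rceil}\omega^k$ up to a non-zero scalar. It has no pole along the other pairs of degree one. Lowering poles by means of Proposition~\ref{prop:lead}, we get
\[
\cR_D=\cR^1_D\oplus\bigoplus_P\bigoplus_{k\ge2}(A_P\,t_{P,k})_D .
\]
Together with Proposition~\ref{prop:simple}, this proves Theorem~\ref{thm:2} and the formula of Theorem~\ref{thm:3}. The formula gives zero when $S_D=0$. So a reduced class which is effective on $X$ is effective on $\PP_\Delta$, and the last assertion follows.
\end{proof}

\section{Examples}\label{sec:5}

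We write out one family of presentations, apply Theorem~\ref{thm:1} to toric fourfolds, and illustrate Theorems~\ref{thm:2} and~\ref{thm:3} on a K3 surface.

\begin{example}
Suppose that all the primitive pairs $P_i=\{a_i,b_i\}$, $1\le i\le\nu$, have degree one, and that no sum $a_i+b_i$ lies in a primitive pair. Write $f$ as a multilinear form in the $\nu$ pairs of variables, with coefficients in $S$. Let $f_v$ and $f_{vw}$ be its derivatives, taken with the coefficients held constant. After changing each $s_{P_i}$ by an element of $R$, the relations of $\cR(X)$ become
\[
x_{a_i}s_i=f_{b_i},\qquad x_{b_i}s_i=-f_{a_i},\qquad s_is_j=f_{a_ib_j}f_{b_ia_j}-f_{a_ia_j}f_{b_ib_j}\quad(i<j).
\]
These equations have the shape of a parallel Kustin--Miller unprojection \cite{np}. For $\nu=1,2$ they are those of \cite[Thm.~1(i),(iv)]{alu}.
\end{example}

\begin{example}
For $n=4$, twelve Mori dream cases fall outside \cite[Thm.~1]{alu}. Their primitive relations can be read from \cite[\S3 and App.~A]{alu}, where they are indexed as in the Graded Ring Database. Theorem~\ref{thm:1} gives the following presentations. In case (i) we omit $f$, which follows from \eqref{eq:five}.
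\begin{center}
\begin{tabular}{lcccc}
\toprule
Index&Case&$\nu$&Generators besides the $x_v$&Relations\\
\midrule
54, 117&(i)&3&3&9\\
110&(i)&6&6&27\\
34, 35, 104, 132, 133&(ii)&1&4&12\\
33, 38, 93, 94&(ii)&2&6&25\\
\bottomrule
\end{tabular}
\end{center}
For the index $117$, the Cox ring was described in \cite{alu} up to normalization.
\end{example}

\begin{example}
The toric threefold of index $11$ has primitive relations $v_1+v_4=v_2+v_5=v_3$ and $v_3+v_6=0$, so $(*)$ fails. For $P=\{v_1,v_4\}$ we have $\mu=1$ and $\omega=x_2x_3x_5$. The sections $t_P$ and $u_P$ are Weierstrass coordinates for the elliptic fibration $[x_2:x_5]$, with zero section $X_{v_3}$. Let $D=k\deg\omega$, with $k\geq1$. There are $2k+1$ monomials of degree $D$, all with $\kappa=0$, and Theorem~\ref{thm:3} gives
\[
h^0(X,D)=2k+1+\sum_{j=2}^k(2k-2j+1)=k^2+2 .
\]
This agrees with Riemann--Roch, since $D$ is nef and $D^2=2k^2$.
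\end{example}

\end{document}
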